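\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[1]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title{\Large\textbf{Blow-up of stochastic flows with asymptotically homogeneous drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study SDEs in $\R^d$ whose drift is a homogeneous vector field of degree $p>1$ plus terms of lower order. The noise is either an arbitrary continuous additive path, or white noise whose coefficient grows at a power below $(p+1)/2$. Strong completeness is decided by the sign of a number $\Lambda$ that depends only on the leading part of the drift. If $\Lambda<0$, the flow is strongly complete. If $\Lambda>0$, then almost surely every sufficiently small time is the explosion time of some initial condition. If $\Lambda=0$, noise can remove blow-up as well as create it. For the planar equation of Leimbach and Scheutzow we also find the optimal size of the perturbation and, under a Lipschitz bound, show that exactly $n-1$ points explode at each small time and that the exploding points form a set of Hausdorff dimension one.
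\end{abstract}

\section{Introduction}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\dd X_t=\big(h(X_t)+F(X_t)\big)\dd t+\dd N_t
\end{equation}
in $\R^d$, where $h$ is homogeneous of degree $p>1$, $F$ is of lower order, and $N$ is additive or multiplicative noise. The equation is \emph{complete} if each fixed initial condition almost surely does not explode. It is \emph{strongly complete} if almost surely no initial condition explodes. Examples which separate the two notions go back to \cite{Elw78,LiS11}.

The model case is the complex equation
\begin{equation}\label{eq:planar}
\dd Z_t=\big(Z_t^n+F(Z_t)\big)\dd t+\dd w_t,\qquad n\ge2,
\end{equation}
where $w=\sigma B$ is a multiple of a complex Brownian motion. Herzog and Mattingly \cite{HM15} proved that it is complete and ergodic if $\sigma>0$ and $F$ is a polynomial in $z,\bar z$ of degree at most $n-1$. Leimbach and Scheutzow \cite{LS17} proved that it is not strongly complete whenever $F=\mathcal O(|z|^{n-1})$ is locally Lipschitz: with probability tending to one as $x_0\to\infty$, the segment $\{x_0+iy\colon|y|\le x_0\tan\frac{\pi}{2n}\}$ contains an exploding point. They also observed that their argument works for any continuous noise. Later work showed that noise can act in both directions. Leimbach, Mattingly and Scheutzow \cite{LMS22} found an explosive planar ODE which noise in the angle makes strongly complete. Chemnitz, Engel and Scheutzow \cite{CES26} found non-explosive planar ODEs whose flow blows up once noise is added. Criteria for strong completeness under growth restrictions on the outward and rotational parts of the drift are given in \cite{SS17,LY25}.

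We ask which leading terms $h$ force the flow to blow up, whatever the noise and the lower order terms may be. Theorem \ref{thm:main} answers this in every dimension, apart from one critical case. It needs no invariant ray and no hyperbolicity, and it allows superlinear multiplicative noise up to the optimal exponent. In the critical case we show that the ODE does not determine whether the flow blows up; we do not classify that case. Theorem \ref{thm:planar} counts the exploding points of \eqref{eq:planar}.

Several ingredients come from the deterministic theory. Kozlov and Furta \cite{KF13} extend ray solutions of a quasi-homogeneous truncation to solutions of the full smooth system. Matsue \cite{Mat23,Mat25} describes blow-up, also for nonautonomous ODEs, through (normally) hyperbolic invariant sets at infinity. Averages of the radial velocity over the dynamics on the sphere are used in \cite{DM21}. Our shadowing lemma is a version of the Lyapunov--Perron method for regular systems, see \cite{BP02}, and is related to the shadowing of asymptotic pseudotrajectories in \cite{BH96}.

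\section{Transformation into polar coordinates}

Throughout, we assume the following.
\begin{itemize}
\item[(H)] $h\colon\R^d\to\R^d$ satisfies $h(rx)=r^ph(x)$ for all $r\ge0$, where $p>1$. On $\R^d\setminus\{0\}$ it has a derivative which is locally H\"older continuous with exponent $\alpha\in(0,1]$.
\end{itemize}
We write $\Lip_r(g)$ for the Lipschitz constant of $g$ on $\{|x|\le r\}$, so that $\Lip_r(h)=\mathcal O(r^{p-1})$. The local flow $\psi$ of $\dot x=h(x)$ satisfies
\begin{equation}\label{eq:scaling}
\psi_t(rx)=r\,\psi_{r^{p-1}t}(x).
\end{equation}
On the unit sphere $\Sp$ put $a(\theta)\coloneqq\langle h(\theta),\theta\rangle$, and let $\Theta_u$ be the flow of the tangent field $h(\theta)-a(\theta)\theta$. Define
\[
\rho_u(\theta)\coloneqq\exp\int_0^ua(\Theta_v\theta)\,\dd v,\qquad
\tau_u(\theta)\coloneqq\int_0^u\rho_v(\theta)^{1-p}\,\dd v .
\]
Differentiation in $u$ shows that
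\begin{equation}\label{eq:polar}
\psi_{\tau_u(\theta)}(\theta)=\rho_u(\theta)\,\Theta_u\theta,\qquad
\int_0^{\tau_u(\theta)}|\psi_t(\theta)|^{p-1}\dd t=u .
\end{equation}
The number which governs blow-up is
\[
\Lambda\coloneqq\max\Big\{\int_\Sp a\,\dd\mu\colon\ \mu\text{ is a $\Theta$-invariant probability measure}\Big\}.
\]
The maximum is attained by weak compactness. Adding $c|x|^{p-1}x$ to $h$ adds $c$ to $\Lambda$, so each such family of fields has exactly one member with $\Lambda=0$.

\begin{lemma}\label{lem:uniform}
For every $\delta>0$ and all sufficiently large $u$, we have $\log\rho_u(\theta)\le(\Lambda+\delta)u$ for all $\theta\in\Sp$.
\end{lemma}
\begin{proof}
Otherwise there are orbit segments of lengths tending to infinity on which the mean of $a$ exceeds $\Lambda+\delta$. A weak limit point of their normalized occupation measures is invariant, which contradicts the definition of $\Lambda$.
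\end{proof}

The next lemma collects classical situations in which the sign of $\Lambda$ is known (for quadratic fields, compare \cite{KY79}).

\begin{lemma}\label{lem:positive}
We have $\Lambda>0$ in each of the following cases.
\begin{itemize}
\item[a)] $h(\theta)=\lambda\theta$ for some $\theta\in\Sp$ and $\lambda>0$.
\item[b)] $h$ has no zero on $\Sp$, and is a real polynomial map of even degree or a complex polynomial map of $\C^m=\R^d$.
\item[c)] $h$ has no zero on $\Sp$, $d=2$, and some solution of $\dot x=h(x)$ explodes.
\end{itemize}
\end{lemma}
\begin{proof}
For a), take $\mu=\delta_\theta$. In b), the case $d=1$ is clear. If $d\ge2$ and a) fails, then $(1-t)h(\theta)-t\theta$ never vanishes on $[0,1]\times\Sp$, so $h/|h|$ has degree $(-1)^d$. But an even map has even degree, and in the complex case the degree is $p^m\ge2$ by B\'ezout's theorem.

In c), suppose first that $\Theta$ has a fixed point. Then the direction of the exploding solution converges to a fixed point $\theta$, where $h(\theta)=a(\theta)\theta\ne0$. Explosion excludes $a(\theta)<0$, so a) applies. If there is no fixed point, then $\Theta$ is periodic and $\log\rho_u=\Lambda u+\mathcal O(1)$, so explosion forces $\Lambda>0$.
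\end{proof}

\section{Defining the flow and main results}

We assume that there is $\varepsilon\in(0,1]$ such that
\begin{itemize}
\item[(F)] $F$ is locally Lipschitz and $F(x)=\mathcal O(|x|^{p-\varepsilon})$ as $|x|\to\infty$,
\end{itemize}
and that the noise is of one of two types.
\begin{itemize}
\item[(A)] $N=w$, where $w\colon[0,\infty)\to\R^d$ is an arbitrary continuous path.
\item[(M)] $\dd N_t=\sigma(X_t)\dd W_t$ in the It\^o sense, where $W$ is a finite-dimensional Brownian motion and, as $|x|,r\to\infty$,
\[
\sigma(x)=\mathcal O\big(|x|^{\frac{p+1}2-\varepsilon}\big),\qquad
\Lip_r(\sigma)=\mathcal O\big(r^{\frac{p-1}2}\big),\qquad
\Lip_r(F)=\mathcal O(r^{p-1}).
\]
\end{itemize}
In case (A), ``almost surely'' means ``for every path $w$''.

Let $\phi_{s,t}(x)$, $0\le s\le t<\ex(s,x)$, be the maximal local flow of \eqref{eq:sde}, with explosion time $\ex(s,x)\in(s,\infty]$. In case (A) it comes from the ODE for $X-w$. In case (M) it is obtained by patching together the global flows of truncated equations, see \cite[Theorem 4.7.1]{Kun90}. We use the following standard properties, which hold almost surely for all values of the parameters at once.
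\begin{itemize}
\item[i)] $\phi$ is jointly continuous, and $|\phi_{s,t}(x)|\to\infty$ as $t\uparrow\ex(s,x)$ if $\ex(s,x)<\infty$.
\item[ii)] If $y=\phi_{s,t}(x)$, then $\ex(t,y)=\ex(s,x)$ and $\phi_{t,u}(y)=\phi_{s,u}(x)$.
\item[iii)] Given globally Lipschitz coefficients which agree with ours on an open ball, each trajectory of their flow is a trajectory of $\phi$ as long as it stays in the ball.
\end{itemize}

\begin{definition}
If $\ex(s,x)<\infty$, the \emph{rate} of the trajectory $X_t=\phi_{s,t}(x)$ is
\[
\limsup_{t\uparrow\ex(s,x)}\frac{\log|X_t|}{\int_s^t|X_u|^{p-1}\dd u}\ \ge0 .
\]
\end{definition}
For instance, self-similar blow-up $|X_t|\asymp(T-t)^{-1/(p-1)}$ has a positive rate.

\begin{theorem}\label{thm:main}
Assume (H), (F), and either (A) or (M). Almost surely the following holds.
\begin{itemize}
\item[i)] Every exploding trajectory has rate at most $\Lambda$.
\item[ii)] If $\Lambda<0$, then no trajectory explodes, and $\sup_{x\in\R^d}|\phi_{s,t}(x)|<\infty$ for all $s<t$.
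\item[iii)] If $\Lambda>0$, then for every $L>0$ there is $T_0>0$ such that for all $s\in[0,L]$ and $T\in(0,T_0]$ there is $x\in\R^d$ with
\[
\ex(s,x)=s+T,
\]
whose trajectory has rate $\Lambda$. Moreover, there is a deterministic $\theta_0\in\Sp$ such that, for every $s$ and all sufficiently large $x_0$, the hyperplane $\{\langle x,\theta_0\rangle=x_0\}$ contains a point with $\ex(s,x)<\infty$.
\end{itemize}
In particular, the flow blows up at a positive rate if and only if $\Lambda>0$.
\end{theorem}

\begin{remark}
By Lemma \ref{lem:positive}, no additive noise gives strong completeness for a polynomial drift of even degree whose leading part vanishes only at the origin. For $\Lambda>0$ the exploding points project onto a set containing a half-line, so they have Hausdorff dimension at least one. The restriction to small $T$ is necessary, since all solutions of $\dot x=x^2+1$ explode within time $\pi$. The theorem of \cite{LS17} is recovered, with a shorter segment, in Remark \ref{rem:LS}.
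\end{remark}

For the model equation we can say more. Put $E_T\coloneqq\{z\in\C\colon\ex(0,z)=T\}$ and $E\coloneqq\bigcup_{T<\infty}E_T$.

\begin{theorem}\label{thm:planar}
Consider \eqref{eq:planar} with $F$ locally Lipschitz and $w$ continuous.
\begin{itemize}
\item[i)] If $\limsup_{|z|\to\infty}|F(z)|/|z|^n<1$, then $E_T$ has at least $n-1$ points for all sufficiently small $T>0$.
\item[ii)] If $\Lip_r(F)=o(r^{n-1})$, then $E_T$ has at most $n-1$ points for every $T>0$, hence exactly $n-1$ for small $T$, and $E$ has Hausdorff dimension one.
\item[iii)] If $\Lip_r(F)=o(r^{n-1})$ and $w=\sigma B$ with $\sigma>0$, then \eqref{eq:planar} is complete but not strongly complete.
\end{itemize}
\end{theorem}
The constant $1$ in i) is optimal, as $F(z)=-z^n$ shows. Part iii) extends the non-explosion result of \cite{HM15} to a larger class of perturbations; it says nothing about ergodicity.

\section{Heuristic idea}

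The proof in \cite{LS17} finds a point between those which leave a cone upwards and those which leave it downwards. No such picture is available when the flow $\Theta$ is degenerate or chaotic, so we shadow an exploding solution of $\dot x=h(x)$ instead.

At distance $r$ from the origin, $h$ moves a point by an amount of order $r$ in time $r^{1-p}$. During that time $F$ moves it by $r^{1-\varepsilon}$, and a noise coefficient of size $r^q$ moves it by about $r^{q-(p-1)/2}$. If $q<(p+1)/2$, the relative error is therefore a negative power of $r$. If $\Lambda>0$, some solution of $\dot x=h(x)$ grows like $e^{\Lambda u}$ in the clock $u$ of \eqref{eq:polar}. Along it, the relative errors are exponentially small in $u$.

Such errors can be absorbed without hyperbolicity. In strongly contracting directions they die out. In all other directions, including the neutral ones, their effects are summable and can be cancelled by shifting the initial condition. The multiplicative ergodic theorem supplies these directions. The shift depends on the future of the noise, which is why blow-up of the flow is compatible with completeness.

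\section{Auxiliary results and proof of Theorem \ref{thm:main}}

The letter $C$ denotes constants which may change from line to line. We set $\beta\coloneqq\varepsilon/4$.

\subsection{Comparison with the homogeneous flow}

\begin{lemma}\label{lem:compare}
Almost surely, for all $K,L\ge1$ there is $R_0<\infty$ with the following property. Let $s\in[0,L]$, $|x|\ge R_0$ and $0\le\tau\le K|x|^{1-p}$. Suppose that $\psi_t(x)$ exists and satisfies $|\psi_t(x)|\le K|x|$ for $t\le\tau$. Then $\ex(s,x)>s+\tau$ and
\[
\sup_{t\le\tau}|\phi_{s,s+t}(x)-\psi_t(x)|\le|x|^{1-\beta}.
\]
\end{lemma}
\begin{proof}
We may fix integers $K$ and $L$.

\emph{Case (A).} Let $r=|x|$ be so large that $Kr^{1-p}\le1$, and put $\Delta(t)=|\phi_{s,s+t}(x)-\psi_t(x)|$. As long as $t\le\tau$ and the trajectory has not left the ball of radius $2Kr$,
\[
\Delta(t)\le Cr^{p-1}\int_0^t\Delta(u)\,\dd u+Cr^{p-\varepsilon}t+2\sup_{[0,L+1]}|w| .
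\]
Gronwall's inequality gives $\Delta(t)\le C(r^{1-\varepsilon}+\sup_{[0,L+1]}|w|)$, which is at most $r^{1-\beta}$ for large $r$. In particular the trajectory does not leave that ball up to time $s+\tau$.

\emph{Case (M).} Let $r=2^j$, $j\in\mathbb N$. The process $r^{-1}X_{r^{1-p}u}$ solves an SDE with drift $h+F_r$ and diffusion coefficient $\sigma_r$, driven by the Brownian motion $r^{(p-1)/2}W_{r^{1-p}u}$, where
\[
F_r(y)=r^{-p}F(ry),\qquad\sigma_r(y)=r^{-(p+1)/2}\sigma(ry).
\]
On $\{|y|\le4K\}$ these two functions are bounded by $Cr^{-\varepsilon}$, and their Lipschitz constants are bounded uniformly in $r$. Compose $h$, $F_r$ and $\sigma_r$ with the nearest-point projection onto this ball. Let $\tilde\phi$ be the global flow of the resulting SDE, and $\tilde\psi$ the flow of the truncated field $h$. For an integer $i\ge0$ and $z=(u,v,y)$ in $Q\coloneqq[0,1]\times[0,K]\times\{|y|\le2\}$, put
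\[
D_i(z)\coloneqq\tilde\phi_{i+u,i+u+v}(y)-\tilde\psi_v(y).
\]
For every $m\ge2$ we have, with $C$ independent of $i$ and $r$,
\[
\E|D_i(z)|^m\le Cr^{-\varepsilon m},\qquad\E|D_i(z)-D_i(z')|^m\le C|z-z'|^{m/2}.
\]
The first bound follows from the Burkholder and Gronwall inequalities. The second is the usual moment estimate for flows with bounded Lipschitz coefficients \cite[Section 4.5]{Kun90}. Taking a geometric mean,
\[
\E|D_i(z)-D_i(z')|^m\le Cr^{-\varepsilon m/2}|z-z'|^{m/4}.
\]
For $m>4(d+2)$, Kolmogorov's continuity estimate yields $\E\sup_Q|D_i|^m\le Cr^{-\varepsilon m/2}$. Hence
\[
\mathbb P\Big(\max_{i\le Lr^{p-1}}\sup_Q|D_i|>r^{-\beta}\Big)\le Cr^{p-1-\varepsilon m/4}.
\]
For large $m$ this is summable over $r=2^j$. By the Borel--Cantelli lemma, the event almost surely fails for all large $j$.

Now let $r\le|x|<2r$ and $y=x/r$. For $v\le r^{p-1}\tau\le K$ we have $|\psi_v(y)|\le2K$ by \eqref{eq:scaling}, so $\tilde\psi_v(y)=\psi_v(y)$. The trajectory of $\tilde\phi$ started in $y$ at time $r^{p-1}s$ stays within $r^{-\beta}$ of this curve. It thus remains in $\{|y|<4K\}$, and is the rescaled trajectory of $\phi$. Undoing the scaling gives the claim.
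\end{proof}

\subsection{Upper bounds}

Here we prove parts i) and ii) of Theorem \ref{thm:main}. Fix $\delta,L>0$, and a time $u=U$ for which the bound of Lemma \ref{lem:uniform} holds. For $x\ne0$ put $\tau(x)\coloneqq|x|^{1-p}\tau_U(x/|x|)$. By \eqref{eq:scaling}, \eqref{eq:polar} and compactness, there is $K\ge1$ such that
\[
\tau(x)\le K|x|^{1-p},\qquad K^{-1}|x|\le|\psi_t(x)|\le K|x|\quad\text{for }t\le\tau(x).
\]
By Lemma \ref{lem:compare}, $|\phi_{s,s+t}(x)|/|\psi_t(x)|\to1$ as $|x|\to\infty$, uniformly in $s\le L$ and $t\le\tau(x)$. So for large $|x|$ the trajectory exists and is bounded by $2K|x|$ on $[s,s+\tau(x)]$, and
\begin{equation}\label{eq:block}
\begin{split}
\log|\phi_{s,s+\tau(x)}(x)|&\le\log|x|+(\Lambda+\delta)U+o(1),\\
\int_0^{\tau(x)}|\phi_{s,s+t}(x)|^{p-1}\dd t&=U+o(1).
\end{split}
\end{equation}

\begin{proof}[Proof of i)]
Let a trajectory $X$, started at time $s$, explode at time $\ex\le L$. Choose $s_0<\ex$ such that $|X|$ is large on $[s_0,\ex)$, and set $s_{k+1}=s_k+\tau(X_{s_k})<\ex$. Since $\tau$ is continuous and positive, $s_k\uparrow\ex$. Summing \eqref{eq:block}, we get for $t\in[s_k,s_{k+1}]$
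\[
\log|X_t|\le k(\Lambda+\delta)U+o(k),\qquad\int_s^t|X_u|^{p-1}\dd u=kU+o(k).
\]
The rate is thus at most $\Lambda+\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of ii)]
Rates are non-negative, so i) excludes explosion. Choose $\delta$ and $U$ with $e^{(\Lambda+\delta)U}\le1/4$. By \eqref{eq:block} there is $R_0$ such that a trajectory at a point $x$ with $|x|\ge R_0$, at a time at most $L$, has norm at most $|x|/2$ after the further time $\tau(x)$.

Let $s<t\le L$, and choose $R\ge R_0$ with $KR^{1-p}/(1-2^{1-p})<t-s$. Repeating the halving step and summing a geometric series, we see that every trajectory $X$ started at time $s$ has norm at most $R$ at some time in $[s,t]$. Suppose that $|X_t|>2KR$, and let $t'<t$ be the last time with $|X_{t'}|=R$. The bound $2KR$ on the next step forces $t'+\tau(X_{t'})<t$. At that time the norm is at most $R/2$, contradicting the choice of $t'$. Hence $\sup_x|\phi_{s,t}(x)|\le2KR$.
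\end{proof}

\subsection{Shadowing without hyperbolicity}

Let $(A_k)_{k\ge0}$ be invertible $d\times d$ matrices, and put $\Phi_0=I$ and $\Phi_k=A_{k-1}\cdots A_0$. The sequence is \emph{regular} if there are an orthonormal basis $e_1,\dots,e_d$ and real numbers $\chi_1,\dots,\chi_d$ such that
\[
\tfrac1k\log|\Phi_ke_i|\to\chi_i,\qquad\tfrac1k\log|\det\Phi_k|\to\chi_1+\dots+\chi_d .
\]
We use Oseledets' theorem in the following form \cite[Section 3.4]{Arn98}. If a continuous map $f$ of a compact metric space preserves a probability measure $\mu$, and $A$ is a continuous function with values in $\mathrm{GL}_d(\R)$, then $(A(f^k\theta))_{k\ge0}$ is regular for $\mu$-almost every $\theta$.

\begin{lemma}\label{lem:shadow}
Let $(A_k)$ be regular, $C_0,\delta_0>0$ and $0<\gamma<b$. There are $C_1,\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, and let $f_k(v',v)\in\R^d$ be continuous on $\{|v'|,|v|\le\delta_0\}$ with
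\[
|f_k(v',v)-A_kv|\le C_0|v|^{1+\alpha}+\eta e^{-bk}.
\]
Then there is a sequence with $v_{k+1}=f_k(v_0,v_k)$ and $|v_k|\le C_1\eta e^{-\gamma k}\le\delta_0$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Put $c=\min\{b,(1+\alpha)\gamma\}>\gamma$. Choose $\nu>0$ such that $2\nu\le c-\gamma$, and such that $\nu<\chi_i+c$ whenever $\chi_i>-c$. Let $\ell_{i,k}$ be the linear form $y\mapsto\langle e_i,\Phi_k^{-1}y\rangle$. Cramer's rule and Hadamard's inequality give $|\ell_{i,k}|\le|\det\Phi_k|^{-1}\prod_{j\ne i}|\Phi_ke_j|$. By regularity,
\[
|\Phi_ke_i|\le Ce^{(\chi_i+\nu)k},\qquad|\ell_{i,k+1}|\le Ce^{(-\chi_i+\nu)k}.
\]
For a sequence $g=(g_k)$ with $\|g\|\coloneqq\sup_ke^{ck}|g_k|<\infty$, define
\[
(\mathcal Gg)_k\coloneqq\sum_{i=1}^dq_{i,k}\Phi_ke_i,\qquad
q_{i,k}\coloneqq\begin{cases}\phantom{-}\sum_{j<k}\ell_{i,j+1}(g_j)&\text{if }\chi_i\le-c,\\[2pt]-\sum_{j\ge k}\ell_{i,j+1}(g_j)&\text{if }\chi_i>-c.\end{cases}
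\]
The exponent $-\chi_i+\nu-c$ is positive in the first case and negative in the second. In both cases $|q_{i,k}|\le C\|g\|e^{(-\chi_i+\nu-c)k}$. Therefore, for some constant $C_2$,
\[
|(\mathcal Gg)_k|\le C_2\|g\|e^{-\gamma k}.
\]
Since $q_{i,k+1}-q_{i,k}=\ell_{i,k+1}(g_k)$, we also have $(\mathcal Gg)_{k+1}=A_k(\mathcal Gg)_k+g_k$.

Put $C_1=2C_2$, and choose $\eta_0$ with $C_1\eta_0\le\delta_0$ and $C_0C_1^{1+\alpha}\eta_0^\alpha\le1$. The set $\mathcal K$ of sequences with $|v_k|\le C_1\eta e^{-\gamma k}$ is convex, and compact in the product topology. For $v\in\mathcal K$ put $g_k(v)=f_k(v_0,v_k)-A_kv_k$. Then $\|g(v)\|\le C_0(C_1\eta)^{1+\alpha}+\eta\le2\eta$. So $v\mapsto\mathcal Gg(v)$ maps $\mathcal K$ into itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, which is the required sequence.
\end{proof}

\subsection{Construction of exploding trajectories}

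For $\theta\in\Sp$ define
\[
A(\theta)\coloneqq\rho_1(\theta)^{-1}\,(D_x\psi_t)(\theta)\big|_{t=\tau_1(\theta)} .
\]
This is a continuous function with values in $\mathrm{GL}_d(\R)$. The times $\tau_1(\theta)$ are bounded, and the arcs $\{\psi_t(\theta)\colon t\le\tau_1(\theta)\}$ lie in one compact annulus. On a slightly larger annulus $Dh$ is H\"older continuous. Gronwall's inequality therefore gives $\delta_0\in(0,1/2]$ and $C_0$ such that, for $\theta\in\Sp$, $|v|\le\delta_0$ and $t\le\tau_1(\theta)$, the solution $\psi_t(\theta+v)$ exists and
\begin{align}
|\psi_t(\theta+v)-\psi_t(\theta)|&\le C_0|v|,\label{eq:lip}\\
\big|\rho_1(\theta)^{-1}\psi_{\tau_1(\theta)}(\theta+v)-\Theta_1\theta-A(\theta)v\big|&\le C_0|v|^{1+\alpha}.\label{eq:taylor}
\end{align}
We call $\theta_0\in\Sp$ a \emph{regular direction with exponent $\lambda$} if $\frac1k\log\rho_k(\theta_0)\to\lambda$ and the sequence $(A(\Theta_k\theta_0))_{k\ge0}$ is regular. If $\lambda>0$, then $t_\infty\coloneqq\lim_{u\to\infty}\tau_u(\theta_0)$ is finite, and $\xi_R(t)\coloneqq\psi_t(R\theta_0)$ explodes at time $T_R\coloneqq R^{1-p}t_\infty$.

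\begin{proposition}\label{prop:blowup}
Let $\theta_0$ be a regular direction with exponent $\lambda>0$. Almost surely, for every $L$ there is $x^*$ such that for all $s\in[0,L]$ and $x_0\ge x^*$ there are $x\in\R^d$ and $R\in[x_0/2,2x_0]$ with $\ex(s,x)=s+T_R$ and
\begin{equation}\label{eq:close}
|\phi_{s,s+t}(x)-\xi_R(t)|\le|\xi_R(t)|^{1-\beta/10}\qquad\text{for }0\le t<T_R .
\end{equation}
This trajectory has rate $\lambda$. We may require either $R=x_0$ or $\langle x,\theta_0\rangle=x_0$.
\end{proposition}
\begin{proof}
Write $\theta_k=\Theta_k\theta_0$, $r_k=\rho_k(\theta_0)$, $t_k=\tau_k(\theta_0)$ and $A_k=A(\theta_k)$. Then
\[
r_{k+1}=r_k\rho_1(\theta_k),\qquad t_{k+1}-t_k=r_k^{1-p}\tau_1(\theta_k),\qquad C^{-1}e^{\lambda k/2}\le r_k\le Ce^{2\lambda k}.
\]
For $|v'|\le\delta_0$ put $R=x_0$ or $R=x_0/(1+\langle v',\theta_0\rangle)$, according to which requirement is imposed. Put $s_k=s+R^{1-p}t_k$, and let $y=Rr_k(\theta_k+v)$ with $|v|\le\delta_0$.

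We have $s_{k+1}-s_k=(Rr_k)^{1-p}\tau_1(\theta_k)$. By \eqref{eq:scaling} and \eqref{eq:lip}, for large $x_0$ Lemma \ref{lem:compare} applies to all these $y$ and $k$, with one constant $K$ and with $L+1$ in place of $L$. It gives
\begin{equation}\label{eq:step}
|\phi_{s_k,s_k+t}(y)-\psi_t(y)|\le C(Rr_k)^{1-\beta}\qquad\text{for }t\le s_{k+1}-s_k .
\end{equation}
In particular
\[
f_k(v',v)\coloneqq(Rr_{k+1})^{-1}\phi_{s_k,s_{k+1}}(y)-\theta_{k+1}
\]
is well defined and continuous. By \eqref{eq:scaling}, \eqref{eq:taylor} and \eqref{eq:step},
\[
|f_k(v',v)-A_kv|\le C_0|v|^{1+\alpha}+Cx_0^{-\beta}e^{-\beta\lambda k/2}.
\]
For large $x_0$ we apply Lemma \ref{lem:shadow} with $b=\beta\lambda/2$ and $\gamma=\beta\lambda/4$. We obtain a sequence $v_{k+1}=f_k(v_0,v_k)$ with
\[
|v_k|\le Cx_0^{-\beta}e^{-\beta\lambda k/4}\le C(Rr_k)^{-\beta/8},
\]
where from now on $R$ and $s_k$ correspond to $v'=v_0$.

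Set $x=R(\theta_0+v_0)$; then the chosen requirement holds. By the flow property, $\phi_{s,s_k}(x)=Rr_k(\theta_k+v_k)$ for all $k$. For $s+t\in[s_k,s_{k+1}]$, the norm $|\xi_R(t)|$ is comparable to $Rr_k$, so \eqref{eq:lip} and \eqref{eq:step} give
\[
|\phi_{s,s+t}(x)-\xi_R(t)|\le CRr_k|v_k|+C(Rr_k)^{1-\beta}\le C|\xi_R(t)|^{1-\beta/8}.
\]
Since $|\xi_R(t)|\ge x_0/C$, this implies \eqref{eq:close} for large $x_0$. Thus the trajectory exists on $[s,s+T_R)$, and the ratio of its norm to $|\xi_R|$ tends to one. Hence it explodes at time $s+T_R$. By \eqref{eq:polar}, its rate is $\lim_k\frac1k\log r_k=\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Only iii) remains. Let $\mu$ be an invariant measure with $\int a\,\dd\mu=\Lambda>0$. Then $\Theta_1$ preserves $\mu$, and $\int\log\rho_1\,\dd\mu=\Lambda$. By the theorems of Birkhoff and Oseledets, $\mu$-almost every $\theta$ is a regular direction with some exponent $\lambda(\theta)$, and $\int\lambda\,\dd\mu=\Lambda$. Lemma \ref{lem:uniform} gives $\lambda(\theta)\le\Lambda$, so there is a regular direction $\theta_0$ with exponent $\Lambda$.

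Proposition \ref{prop:blowup} with $R=x_0=(t_\infty/T)^{1/(p-1)}$ gives the first assertion. The same proposition with $\langle x,\theta_0\rangle=x_0$ gives the second. \qed

\begin{remark}\label{rem:LS}
If $h(\theta_0)=\lambda\theta_0$, then $\theta_0$ is a regular direction with exponent $\lambda$, by Oseledets' theorem for $\mu=\delta_{\theta_0}$. Take $h(z)=z^n$, $\theta_0=1$ and $F=\mathcal O(|z|^{n-\varepsilon})$. For every continuous $w$ and all large $x_0$, Proposition \ref{prop:blowup} gives a point $x_0+iy$ with $|y|\le(2x_0)^{1-\varepsilon/40}$ whose trajectory has real part tending to $+\infty$ within time $Cx_0^{1-n}$. For $\varepsilon=1$ this contains the main theorem of \cite{LS17}.
\end{remark}

\section{Proof of Theorem \ref{thm:planar}}

\subsection{Straightening the drift}

Fix $L\ge1$ and consider times in $[0,L]$. Away from zero, $V=Z-w$ solves
\[
\dot V=V^n\big(1+\eta(t,V)\big),\qquad\eta(t,v)\coloneqq\frac{(v+w_t)^n-v^n+F(v+w_t)}{v^n}.
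\]
Under each of our hypotheses there is $\kappa<1$ such that $|\eta|\le\kappa$ for large $|v|$. The function $U=V^{1-n}/(n-1)$ satisfies $\dot U=-1-\eta(t,V)$.

On the half-disc $\mathcal D=\{u\colon\operatorname{Re}u>0,\ |u|<u_0\}$, the map $v\mapsto v^{1-n}/(n-1)$ has $n-1$ inverse branches $v_1,\dots,v_{n-1}$, with disjoint ranges. Put $\eta_j(t,u)=\eta(t,v_j(u))$, and take $u_0$ so small that $|\eta_j|\le\kappa$ on $\mathcal D$. A \emph{$j$-solution on $[s,T)$} is a solution of
\begin{equation}\label{eq:U}
\dot U=-1-\eta_j(t,U)
\end{equation}
with values in $\mathcal D$ which tends to $0$ as $t\uparrow T$. Integrating, we see that it satisfies
\begin{equation}\label{eq:cone}
|U(t)-(T-t)|\le\kappa(T-t).
\end{equation}
Each $j$-solution gives a solution $v_j(U)+w$ of \eqref{eq:planar} which explodes at time $T$. Conversely, if $Z$ explodes at time $T\le L$, then $U\to0$ and \eqref{eq:cone} holds near $T$. By continuity, $Z$ comes from a $j$-solution on $[s,T)$ for one $j$ and all $s$ close to $T$.

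\subsection{Counting the exploding points}

\begin{proof}[Proof of i)]
Let $T<\min\{L,u_0/3\}$ and $0<\delta<u_0/3$. Solve \eqref{eq:U} backwards from $U(T)=\delta$. As long as the solution exists,
\[
|U(t)-\delta-(T-t)|\le\kappa(T-t).
\]
So it stays in a compact subset of $\mathcal D$ and exists on $[0,T]$. These solutions are uniformly Lipschitz. As $\delta\to0$, a subsequence converges uniformly to a function which satisfies \eqref{eq:cone} and is therefore a $j$-solution on $[0,T)$. Different values of $j$ give different points of $E_T$.
\end{proof}

\begin{proof}[Proof of ii)]
Now $\eta(t,v)=o(1)$, and its local Lipschitz constant in $v$ is $o(1/|v|)$, uniformly in $t\le L$. Since $|v_j'(u)|=|v_j(u)|/((n-1)|u|)$, the local Lipschitz constant of $\eta_j$ is $o(1/|u|)$ as $u\to0$. Given $c\in(0,1/2)$, we decrease $u_0$ so that this constant is at most $c/(2|u|)$ and so that we can take $\kappa=c/4$. Then
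\[
|\eta_j(t,u)-\eta_j(t,\tilde u)|\le c\,\frac{|u-\tilde u|}{|\tilde u|}\qquad\text{for }u,\tilde u\in\mathcal D.
\]
Indeed, if $|u-\tilde u|\le|\tilde u|/2$ we integrate along the segment, and otherwise we use $|\eta_j|\le c/4$.

Let $U$ and $\tilde U$ be $j$-solutions on $[s,T)$ and $[s,\tilde T)$, where $T\le\tilde T\le L$. By \eqref{eq:cone}, $|\tilde U(t)|\ge(\tilde T-t)/2$ and $|U(t)-\tilde U(t)|\le3(\tilde T-t)$ for $t<T$. Gronwall's inequality, applied backwards from $t$, gives
\[
|U(s)-\tilde U(s)|\le3(\tilde T-t)\Big(\frac{\tilde T-s}{\tilde T-t}\Big)^{2c}.
\]
Letting $t\uparrow T$, we obtain
\begin{equation}\label{eq:holder}
|U(s)-\tilde U(s)|\le3L^{2c}(\tilde T-T)^{1-2c}.
\end{equation}
For $T=\tilde T$ this is uniqueness of $j$-solutions. Together with backward uniqueness for \eqref{eq:planar}, it shows that $E_T$ has at most $n-1$ points.

By \eqref{eq:holder}, for fixed $s$ and $j$ the values $U(s)$ of all $j$-solutions form a set of Hausdorff dimension at most $1/(1-2c)$. The set $\bigcup_{T\le L}E_T$ is covered by the images of these sets, for rational $s$, under the maps $u\mapsto\phi_{0,s}^{-1}(v_j(u)+w_s)$. These maps are locally Lipschitz on their domains. Letting $c\to0$ and then $L\to\infty$, we get $\dim E\le1$. On the other hand, by i) and \eqref{eq:holder}, the initial points given by the $1$-solutions on $[0,T)$ form a continuous injective curve in $E$, parametrized by small $T$. Hence $\dim E=1$.
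\end{proof}

\begin{proof}[Proof of iii)]
By ii), $E$ is a non-empty Lebesgue null set for every path. By Fubini's theorem, $\mathbb P(\ex(0,z)<\infty)=0$ for almost every $z$. Now fix any $z$ and $t>0$. Girsanov's theorem, applied up to the exit times of large balls, shows that the law of $Z_t$ on $\{t<\ex(0,z)\}$ is absolutely continuous. The Markov property then gives $\mathbb P(t<\ex(0,z)<\infty)=0$. Let $t\downarrow0$.
\end{proof}

\section{Sharpness of Theorem \ref{thm:main}}

\subsection{The critical case}

One might hope that the flow blows up exactly when $\dot x=h(x)$ does. Theorem \ref{thm:main}, applied with and without noise, shows that this is true if $\Lambda\ne0$. By Lemma \ref{lem:positive} c), explosion of the ODE also implies blow-up of the flow if $d=2$ and $h$ has no zero on $\Sp$.

For $\Lambda=0$, both implications can fail. Let $J$ be the rotation of the plane by a right angle, $h(x)=|x|^5Jx$ and $F(x)=-x$. The ODE does not explode, but with additive Brownian noise the flow does, by \cite[Theorem C]{CES26}. For the opposite direction we need a lemma.

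\begin{lemma}\label{lem:rough}
Let $W$ be a real Brownian motion. Almost surely there is no time $T>0$ with the following property: on a left neighbourhood of $T$ there are a function $Y$ with $Y-W$ Lipschitz and a positive $C^1$ function $q$ such that $q(t)\to\infty$ as $t\uparrow T$ and
\[
\dot q\le Cq^2-cq^4Y^2\qquad\text{for some }c,C>0.
\]
\end{lemma}
\begin{proof}
The function $g=1/q$ satisfies $\dot g\ge cY^2/g^2-C$ and tends to zero, so $g(t)\le C(T-t)$. Multiplying the inequality by $g^2$ and integrating gives $\int_{T-\delta}^TY^2\dd t\le C\delta^3$ for small $\delta$. In particular $Y(T)=0$.

The function $Y$ is H\"older continuous with exponent $2/5$. Put $m=\max_{[T-\delta,T]}|Y|$, so that $m\le C\delta^{2/5}$. Then $|Y|\ge m/2$ on a subinterval of $[T-\delta,T]$ of length $m^{5/2}/C$. Hence $m^{9/2}\le C\delta^3$, and so $|W_T-W_{T-\delta}|\le C\delta^{2/3}$ for all small $\delta$. But almost surely there is no time at which $W$ satisfies a one-sided H\"older condition with an exponent above $1/2$ \cite{PWZ33}.
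\end{proof}

\begin{example}
On $\R^3$ let $h(x,y,z)=(x^2z^5-x^5y^2,0,0)$. The solution of the ODE starting in $(1,0,1)$ explodes. Add a standard Brownian motion $(W^1,W^2,W^3)$. If a trajectory $(X,Y,Z)$ exploded at time $T$, then $Y-W^2$ would be constant, $Z$ would be bounded, and $q=|X-W^1|$ would satisfy the inequality of Lemma \ref{lem:rough} near $T$. So the SDE is strongly complete.

The same can happen when $h$ vanishes only at the origin. On $\C\times\R^2$ let
\[
h(\zeta,y,z)=\Big(\big(i|\zeta|^8+|\zeta|^2z^6-|\zeta|^6y^2\big)\zeta,\,-y^9,\,-z^9\Big),
\]
and add a Brownian motion $W$ to the $y$-coordinate only. The last two coordinates $Y,Z$ stay bounded on bounded time intervals, so $Y-W$ is locally Lipschitz. The function $q=|\zeta|^2$ solves $\dot q=2q^2Z^6-2q^4Y^2$. The ODE explodes from $(1,0,1)$, where $Z(t)^6=(1+8t)^{-3/4}$, while the SDE is strongly complete by Lemma \ref{lem:rough}.

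In both cases Theorem \ref{thm:main} forces $\Lambda=0$. In contrast to \cite{LMS22}, the drift is polynomial and the noise is additive in Cartesian coordinates.
\end{example}

\subsection{The assumptions on the noise and the drift}

\begin{example}
The exponent $(p+1)/2$ in (M) cannot be reached. For $\dd X=X^3\dd t+2X^2\dd W$ on $\R$ we have $p=3$ and $\Lambda=1$. The generator applied to $\log(1+x^2)$ equals $2x^4(3-x^2)/(1+x^2)^2$, which is bounded above. So the SDE is complete. The flow preserves order, so at a rational time any trajectory can be enclosed between two non-exploding ones with integer initial values. Hence the SDE is strongly complete. For non-explosion by strong noise in general, see \cite{AMR08,Mau20}.
\end{example}

\begin{example}
Condition (F) cannot be weakened to $F=o(|x|^p)$, and (H) cannot be weakened to local Lipschitz continuity, even without noise. Let $d=p=2$, and consider a locally Lipschitz field which for $r\ge2$ is given in polar coordinates by
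\[
\dot r=r^2\cos2\vartheta,\qquad\dot\vartheta=r\cos\vartheta\,\big(g(\vartheta)+\delta(r)\big).
\]
The homogeneous part $h$ corresponds to $\delta=0$. We make one of two choices.
\begin{itemize}
\item[a)] $g=\sin^2\vartheta$ and $\delta=1/\log r$. Then (H) holds and $F=\mathcal O(r^2/\log r)$.
\item[b)] $g=2|\sin\vartheta|$ and $\delta=1/r$. Then $h$ is locally Lipschitz and $F=\mathcal O(r)$.
\end{itemize}
In both cases the ray $\vartheta=0$ gives $\Lambda=1$, but no solution explodes.

To see this, suppose that one does, and use the clock $\dd u=r\,\dd t$ near the explosion time. Then $r\le Ce^u$, so $u\to\infty$. The angle is monotone and bounded, and converges to a zero $\vartheta_\infty$ of $g(\vartheta)\cos\vartheta$. If $\cos\vartheta_\infty=0$, then $r$ eventually decreases, which is impossible. So $\sin\vartheta_\infty=0$, and $\Delta=|\vartheta-\vartheta_\infty|$ decreases to zero with $\dd\Delta/\dd u=-\cos\Delta\,(g(\Delta)+\delta(r))$. For large $u$ and some $c>0$, we get $\dd\Delta/\dd u\le-c/u$ in case a) and $\dd(e^u\Delta)/\dd u\le-c$ in case b). Both contradict $\Delta\ge0$.
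\end{example}

\begin{remark}
Two questions remain open here. We do not know whether $h\in C^1$ suffices in Theorem \ref{thm:main} iii), and we have no criterion for blow-up at rate zero when $\Lambda=0$. The examples above show that such a criterion must involve the noise.
\end{remark}

\end{document}
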